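\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Ae}{\mathcal{A}_e}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\p}{\partial}
\DeclareMathOperator{\hess}{hess}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Real chambers and the vanishing topology of codimension 1 multi-germs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cooper, Mond and Wik Atique proved that a multi-germ $(\CC^n,S)\to(\CC^p,0)$ of corank at most 1 and $\Ae$-codimension 1, with $n\ge p-1$ and $(n,p)$ nice dimensions, is quasihomogeneous, has image or discriminant Milnor number 1, and has a real form with a good real perturbation. We give a short proof of all three statements, mono-germs included. The germ is a section of a stable map by a function which is positive on a real chamber of the complement of the discriminant. A level set of this function cuts out the real vanishing cycle.
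\end{abstract}

\section{Introduction}

This paper concerns multi-germs $f:(\CC^n,S)\to(\CC^p,0)$ of finite $\Ae$-codimension, where $S$ is finite, $n\ge p-1$, and $(n,p)$ lies in Mather's nice dimensions \cite{Ma6}. The discriminant $D(f)$ is the set of critical values; for $n=p-1$ every point is critical and $D(f)$ is the image. Inside a Milnor ball, the discriminant of a stable perturbation $f_s$ is homotopy equivalent to a wedge of $(p-1)$-spheres (\cite{DM}, \cite{Mo91}). We write $\mu_\Delta(f)$ for their number, the \textbf{discriminant Milnor number}, or \textbf{image Milnor number} if $n=p-1$. When $f$ and $f_s$ are real, $f_s$ is a \textbf{good real perturbation} if the reduced homology $\widetilde H_{p-1}$ of the discriminant of the real map also has rank $\mu_\Delta(f)$.

A multi-germ has \textbf{corank at most 1} if each branch has rank at least $\min(n,p)-1$. It is \textbf{quasihomogeneous} if, in suitable coordinates, its branches are weighted homogeneous with positive weights, the target weights being the same for all branches. Our aim is a new proof of the following result of Cooper, Mond and Wik Atique \cite[Theorems 7.1--7.3]{CMW}.

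\medskip
\noindent\textbf{Theorem \ref{main}} \emph{Let $f:(\CC^n,S)\to(\CC^p,0)$, with $n\ge p-1$ and $(n,p)$ nice dimensions, have corank at most 1 and $\Ae$-codimension 1. Then $f$ is quasihomogeneous, $\mu_\Delta(f)=1$, and $f$ has a real form with a good real perturbation.}
\medskip

The proof in \cite{CMW} is an induction on the number of branches. It classifies multi-germs by an augmentation and two concatenation operations, and follows the real and complex topology through each. The mono-germs are treated by multiple point spaces and a spectral sequence when $n=p-1$, and by theorems of Goryunov \cite{Go84}, Damon and Mond \cite{DM}, and Mond \cite{Mo96} when $n\ge p$.

Houston \cite{Ho} later studied corank 1 germs with larger target dimension. For $n=p-1$, a codimension 1 germ which is assumed to be quasihomogeneous is now known to have $\mu_\Delta=1$ in any corank (\cite{FNP}, \cite{GN}). The real statement, on the other hand, fails in corank 2 \cite{MW}. See \cite{BG} for recent work on good real perturbations.

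Our proof needs neither the induction nor the results on mono-germs just mentioned. We view $f$ as a section $t=0$ of a stable map $F$. All codimension 1 sections of $F$ are equivalent (Section \ref{morse}), so we may choose $t$ as we like. We choose it to be positive on the closure, minus the origin, of a real cone $U$ bounded by the discriminant. Such a choice is made explicitly for mono-germs in Sections \ref{images} and \ref{functions}; for a multi-germ one multiplies the cones and adds the functions. The slice $U\cap\{t=s\}$ is then bounded. If $N$ is the number of bounded regions enclosed by the real discriminant of $f_s$, a count of critical points (Section \ref{topology}) gives
\[
1\le N\le\mu_\Delta(f)\le1 .
\]

Besides basic facts on stability and versality, for which see \cite{MN}, we use Mather's classification of stable germs, the list of simple functions, the Grothendieck residue, and the theorem of Siersma which underlies the definition of $\mu_\Delta$. Each is stated where it is needed. As in \cite{CMW}, the dimension $n$ may be allowed to vary from branch to branch. We discard submersive branches: they have no critical values, and become linear projections after a change of source coordinates alone.

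We close the introduction with a case of Damon's theorem \cite{Da91}. Let $F$ be a stable multi-germ with target $(V,0)$, and let $\OO=\OO_{V,0}$, with maximal ideal $\mm$. Write $\Theta$ for the $\OO$-module of \textbf{liftable} vector fields, those $\xi$ for which $\xi\circ F=dF(\tilde\xi)$ for some field $\tilde\xi$ on the source. It is closed under brackets. For $t\in\mm$ consider the ideals
\[
\Theta t=\{\xi t:\xi\in\Theta\},\qquad I(t)=\Theta t+(t).
\]
If $t\circ F$ is a submersion, the restriction $F^{-1}(t^{-1}(0))\to t^{-1}(0)$ is called the \textbf{section} of $F$ by $t$.

\begin{lemma}\label{damon}
The section $f$ of $F$ by $t$ has $\Ae$-codimension $\dim_\CC\OO/I(t)$.
\end{lemma}

\begin{proof}
Choose coordinates in which $F(x,t)=(f_t(x),t)$, and put $M=\theta(F)/dF(\theta_{n+1})$. By stability, $\xi\mapsto\xi\circ F$ induces an isomorphism $\theta_V/\Theta\cong M$. Using $dF(\p_t)$ to eliminate the last component, we find
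\[
\theta_V/(\Theta+t\theta_V)\cong M/tM\cong\theta(f)/df(\theta_n).
\]
Now divide by the image of the fields on $V$ with no $\p_t$ component. The left side becomes $\OO/I(t)$, and the right side becomes the $\Ae$-normal space of $f$.
\end{proof}

\section{Functions of Morse type}\label{morse}

Borrowing a term from \cite{Da98}, we say that $t$ is of \textbf{Morse type} for $F$ if $I(t)=\mm$. The next lemma is proved by the usual path method. It plays the role of the uniqueness of open orbits in \cite[Section 3]{CMW}; see \cite{Ar}, \cite{Da98} and \cite{ORW} for related results on generic functions and sections.

\begin{lemma}\label{unique}
If $t_0$ and $t_1$ are of Morse type for $F$, there are germs of diffeomorphisms $\phi,\psi$ with $\psi\circ F=F\circ\phi$ such that $t_1\circ\psi$ is a unit times $t_0$. Thus if one of the two functions defines a section, so does the other, and the sections are $\mathcal A$-equivalent.
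\end{lemma}

\begin{proof}
Put $t_s=(1-s)t_0+st_1$, and let $\xi_1,\dots,\xi_l$ generate $\Theta$. The functions $t_s,\xi_1t_s,\dots,\xi_lt_s$ lie in $\mm$ and depend polynomially on $s$. They span $\mm/\mm^2$ for $s=0,1$, and hence for all $s$ outside a finite subset of $\CC\setminus\{0,1\}$. The complement of this subset is connected, so it suffices to trivialise the family near each of its points $s_0$.

By Nakayama's lemma, at $(0,s_0)\in V\times\CC$ these functions generate the ideal $J$ of the $s$-axis. Since $\p_st_s=t_1-t_0\in J$, there is a field $\zeta=\p_s+\sum c_i\xi_i$, with $c_i$ holomorphic on $V\times\CC$, such that $\zeta t_s\in(t_s)$. The bracket $[\zeta,\xi_j]$ is a combination of the $\xi_i$, so
\[
\zeta(\xi_jt_s)=[\zeta,\xi_j]t_s+\xi_j(\zeta t_s)\in J .
\]
Thus the flow of $\zeta$ preserves both the ideal $(t_s)$ and the $s$-axis. Moreover $\zeta$ lifts over $F\times\mathrm{id}_\CC$. The lifted flow fixes the base points of $F$, because they are the only critical points of $F$ over $0$. The two flows give the trivialisation.
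\end{proof}

Let $F_i$, $1\le i\le r$, be stable mono-germs with targets $V_i$, and let $k\ge0$. Their \textbf{product} is the stable multi-germ with target
\[
V=V_1\times\dots\times V_r\times\CC^k
\]
whose $i$-th branch is $F_i$ times the identity of the other factors. We write $w_1,\dots,w_k$ for the coordinates on $\CC^k$, and $\Theta_i,\mm_i$ for the objects attached to $F_i$. The module $\Theta$ of the product contains the $\Theta_i$ and the $\p/\p w_j$. Conversely, the $V_i$-component of any $\xi\in\Theta$ belongs to $\Theta_i$ once the other coordinates are frozen, as one sees by restricting the lifting equation for the $i$-th branch.

Let $G(x,\lambda)$ be a miniversal deformation of a germ $g$ with respect to contact equivalence. We call the projection of $\{G=0\}$ to $\lambda$-space the \textbf{minimal stable germ} of $g$. Every field $\xi$ liftable over it vanishes at $0$: the lifting equation at $\lambda=0$ says that $\xi(0)$ is in the kernel of the Kodaira--Spencer map of $G$, which is injective.

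\medskip
\noindent\textbf{Mather's classification} (\cite{Ma4}, \cite{MN}). \emph{A stable multi-germ whose branches are unfoldings of germs $g_1,\dots,g_r$ is $\mathcal A$-equivalent, for some $k\ge0$, to the product of the minimal stable germs of the $g_i$. Each $g_i$ may be replaced by a contact equivalent germ.}
\medskip

We now describe the functions we shall use. A \textbf{positive model} $(F,t,U)$ consists of a stable multi-germ $F$ given by real weighted homogeneous polynomials, a real weighted homogeneous polynomial $t\in\mm$, and a non-empty open subset $U$ of the real target which is invariant under the weighted action of $\RR_{>0}$. All weights are positive rationals, and we require that
\begin{enumerate}
\item[(a)] $\Theta t=\mm$;
\item[(b)] every point of $\p U$ is the image of a real critical point of $F$;
\item[(c)] $t>0$ on $\overline U\setminus\{0\}$.
\end{enumerate}

\begin{lemma}\label{product}
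Suppose that $(F_i,t_i,U_i)$ are positive models, each $F_i$ being a minimal stable germ. Then the product of the $F_i$ is a positive model, with
\[
t=t_1+\dots+t_r+w_1^2+\dots+w_k^2,\qquad U=U_1\times\dots\times U_r\times\RR^k .
\]
\end{lemma}

\begin{proof}
Rescale the weights so that each $t_i$ has weight 2, and give each $w_j$ weight 1. The ideal $\Theta t$ contains $\Theta_it_i=\mm_i$ and $\p t/\p w_j=2w_j$. It lies in $\mm$ because the $V_i$-components of liftable fields vanish at $0$. This is (a). A point of $\p U$ has its $i$-th component in $\p U_i$ for some $i$, which gives (b). Finally each summand of $t$ is non-negative on $\overline U$, and they vanish simultaneously only at $0$.
\end{proof}

\section{Mono-germs with $n=p-1$}\label{images}

Here a branch of corank at most 1 unfolds a germ contact equivalent to $x\mapsto(x^m,0)$, with $m=1$ for an immersion. A miniversal deformation is given by
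\[
P=x^m+u_2x^{m-2}+\dots+u_m,\qquad Q=v_0x^{m-1}+\dots+v_{m-1}.
\]
So the minimal stable germ $F$ projects $\{(x,P,Q):P(x)=Q(x)=0\}$ to the space of pairs $(P,Q)$. Give $x,u_j,v_j$ the weights $1,j,j+2$. Let $a_1,\dots,a_m$ be the roots of $P$, and put $\sigma_j=\sum_ia_i^j$. Then $\sigma_1=0$, and by Newton's identities $\sigma_2,\dots,\sigma_m$ generate the same ideal as $u_2,\dots,u_m$.

\begin{prop}\label{modelI}
Let $t=v_0+\sigma_2$, and let $U$ be the set of real pairs such that $P$ has $m$ distinct real roots and $Q/P$ has positive residue at each. Then $(F,t,U)$ is a positive model.
\end{prop}

\begin{proof}
Write $[\,\cdot\,]$ for the remainder on division by $P$. We use two families of vector fields (compare \cite{HL}):
\begin{align*}
\xi_j:&\quad \dot x=0,&&\dot P=0,&&\dot Q=[x^jQ]&&(0\le j<m),\\
\eta_j:&\quad \dot x=\varphi_j,&&\dot P=-[\varphi_jP'],&&\dot Q=-[\varphi_jQ']&&(2\le j\le m),
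\end{align*}
where $\varphi_j=x^{j-1}-\sigma_{j-1}/m$. Under $\eta_j$ a simple root $a_i$ moves with velocity $\varphi_j(a_i)$. These velocities add up to $0$, so $\dot P$ has no term in $x^{m-1}$, as required. All these fields preserve the ideal $(P(x),Q(x))$, so their $(P,Q)$-parts are liftable. We have
\[
\xi_jt\equiv v_j \pmod{\mm^2},\qquad
\eta_jt\equiv2\sum_ia_i\varphi_j(a_i)=2\sigma_j\pmod{v_0,\dots,v_{m-1}} .
\]
Since $\Theta t\subset\mm$ by minimality, Nakayama's lemma gives (a).

Let $K\subset\RR^{2m}$ be defined by $a_1\le\dots\le a_m$, $\sum a_i=0$ and $b_1,\dots,b_m\ge0$. Define $\pi(a,b)=(P,Q)$ on $K$ by
\[
P=\prod_i(x-a_i),\qquad Q=\sum_ib_i\prod_{j\ne i}(x-a_j).
\]
By partial fractions, $U$ is the image of the part of $K$ where all the inequalities are strict. Now
\[
t\circ\pi=\sum b_i+\sum a_i^2 .
\]
Hence $\pi$ is proper, $\overline U=\pi(K)$, and (c) holds. As $U$ is open, a point of $\p U$ comes from a point of $K$ at which $b_i=0$ or $a_i=a_{i+1}$ for some $i$. In either case $a_i$ is a common real root of $P$ and $Q$, proving (b).
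\end{proof}

\begin{example}
For $m=2$, $F$ is the cross-cap. Over $t=s$ it is the plane curve $x\mapsto(-x^2,2x^3-sx)$, and for $s>0$ the slice of $U$ is the inside of the loop. For $m=1$ the model is the inclusion of $0$ in a line, with $U$ a half-line. The product of four copies gives the quadruple point of a surface in 3-space, and the slice of $U$ is a tetrahedron.
\end{example}

\section{Mono-germs with $n\ge p$}\label{functions}

Now a branch of corank 1 unfolds a function $g$ of $n-p+1$ variables with an isolated critical point. If it is a branch of a stable germ with target $\CC^{p+1}$, the Tjurina number of $g$ satisfies $\tau\le p+1$. A function which is not simple has at least two variables and has $\tau\ge8$; if it has exactly two variables then $\tau\ge9$ (it is adjacent to one of $P_8$, $X_9$, $J_{10}$; see \cite{AGV}). In the nice dimensions, $p\le7$ if $n=p+1$, and $p\le6$ if $n\ge p+2$ \cite{Ma6}. So $g$ is simple, and we may take it to be one of
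\[
A_\mu:x^{\mu+1},\qquad D_\mu:y^{\mu-1}-x^2y,
\]
\[
E_6:x^3+y^4,\qquad E_7:x^3-xy^3,\qquad E_8:x^3+y^5,
\]
plus the sum of the squares of the remaining variables. We write $z$ for all the variables, normalise the weights so that $g$ has weight 1, and denote the Hessian determinant by $\hess$.

We need a real morsification of $g$ with prescribed signs. Such morsifications are familiar from the work of A'Campo \cite{AC} and Gusein-Zade \cite{GZ}; here is a direct construction, whose last step is a simple instance of Viro's patchworking.

\begin{lemma}\label{signs}
There is a real polynomial $h=g+(\text{terms of lower weight})$ with $\mu$ real critical points, at each of which $h\cdot\hess h<0$.
\end{lemma}

\begin{proof}
The extra squares affect neither sign, so we omit them. If a polynomial $R$ in one variable has only real simple roots, then its critical points are real and $RR''<0$ at each. This settles $A_\mu$.

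For $D_\mu$ take $h=R(y)-x^2y$, with $R$ monic of degree $\mu-1$ and with distinct negative roots. Then $\hess h=-2yR''-4x^2$. There are $\mu-2$ critical points with $x=0$ and $y<0$, where $h\cdot\hess h=-2yRR''<0$. There are two more with $y=0$ and $x^2=R'(0)>0$, where $h=R(0)>0$ and $\hess h<0$.

We obtain $E_6,E_7,E_8$ in turn from the following trinomials, each of which has a critical point at $(1,1)$.
\[
\begin{array}{c|c|c|c|c}
g&g'&T&T(1,1)&\hess T(1,1)\\ \hline
E_6&D_5&8x^3+3y^4-12x^2y&-1&288\\
E_7&E_6&-12xy^3+4x^3+9y^4&1&-432\\
E_8&E_7&9y^5+5x^3-15xy^3&-1&675
\end{array}
\]
Up to positive rescaling of the variables, the first two terms of $T$ make up $g$ and the last two make up $g'$. Let $g'+L$ be the polynomial already found for $g'$. Using the weights of $g'$, put $L_\varepsilon(z)=\varepsilon L(\varepsilon^{-1}\cdot z)$ and $h=T+L_\varepsilon$. The first term of $T$ has weight greater than 1, so as $\varepsilon\to0^+$,
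\[
h\to T\qquad\text{and}\qquad\varepsilon^{-1}h(\varepsilon\cdot z)\to(g'+L)(z).
\]
Non-degenerate critical points persist. So for small $\varepsilon>0$, $h$ has one real critical point near $(1,1)$ and $\mu-1$ near the origin, all with the required sign. The monomials of $h-g$ are among $1,y,y^2,y^3,x^2y$ for $E_6$, with $y^4$ added for $E_7$, and $y^4,xy^3$ added for $E_8$. In each case they have lower weight than $g$.
\end{proof}

Let $e_1=1,\dots,e_\mu$ be a monomial basis of the Milnor algebra of $g$, ordered by weight. Then $e_\mu$ has the weight of $\hess g$, and the other $e_i$ have smaller weight. Put
\[
G=g+\sum\lambda_ie_i .
\]
This deformation is miniversal for both right and contact equivalence. It has weight 1 if $\lambda_i$ is given weight $\nu_i=1-\mathrm{wt}(e_i)$, and $\nu_i>0$ because $g$ is simple. Let $F$ be the corresponding minimal stable germ.

The algebra $A=\CC[z,\lambda]/(\p G/\p z)$ is free over $\CC[\lambda]$ with basis $e_1,\dots,e_\mu$. The \textbf{Grothendieck residue} (\cite[Chapter 5]{GH}, \cite[\S5]{AGV}) is the $\CC[\lambda]$-linear map $\ell:A\to\CC[\lambda]$ given, whenever $G_\lambda$ has only non-degenerate critical points, by
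\[
\ell(\alpha)=\sum_{dG_\lambda(z)=0}\frac{\alpha(z)}{\hess G_\lambda(z)} .
\]
The pairing $\ell(\alpha\alpha')$ is non-degenerate on every fibre $A_\lambda$. The formula shows that $\ell$ is real and lowers weights by the weight of $e_\mu$. Therefore $\ell(e_i)=0$ for $i<\mu$, and $\ell(e_\mu)$ is a non-zero constant $c$. Define
\[
\beta(\alpha,\alpha')=-\ell(G\alpha\alpha').
\]
This form and the vector fields in the next proof are those of K.~Saito \cite{Sa}. Detecting real points by such a form goes back to Hermite; see \cite{Ta} for its use in versal deformations.

\begin{prop}\label{modelII}
Let $t=\beta(1,1)$, and let $U$ be the set of $\lambda\in\RR^\mu$ at which the real symmetric matrix $(\beta(e_i,e_j))$ is positive definite. Then $(F,t,U)$ is a positive model.
\end{prop}

\begin{proof}
The set $U$ is open, and is invariant by homogeneity. To see that it is not empty, take $h$ from Lemma \ref{signs}. The rescaled polynomials $\varepsilon h(\varepsilon^{-1}\cdot z)$ deform $g$, and their critical points tend to $0$. By real versality, for small $\varepsilon>0$ they are right equivalent over $\RR$ to members of the family $G$. So some real $G_\lambda$ has $\mu$ real critical points with $G_\lambda\cdot\hess G_\lambda<0$. It has no others, as $\dim A_\lambda=\mu$, and the formula for $\ell$ shows that $\lambda\in U$.

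Euler's relation gives $G=\sum\nu_i\lambda_ie_i$ in $A$. Hence $t=-c\nu_\mu\lambda_\mu$ and
\begin{equation}\label{row}
\beta(1,e_j)=-\sum_i\nu_i\lambda_i\,\ell(e_ie_j).
\end{equation}
The matrix $(\ell(e_ie_j))$ is invertible everywhere. So the functions (\ref{row}) generate $\mm$, and their only common zero is $\lambda=0$.

(a) Write $Ge_j=\sum_ic_{ij}(\lambda)e_i$ in $A$, and put $\xi_j=\sum_ic_{ij}\,\p/\p\lambda_i$. Then $\xi_jG\equiv Ge_j$ modulo $(\p G/\p z)$, so $\xi_j$ lifts to a field tangent to $\{G=0\}$. Also $\xi_jt=-c\nu_\mu c_{\mu j}=\nu_\mu\beta(1,e_j)$. Thus $\Theta t\supset\mm$, and minimality gives the opposite inclusion.

(b) At $\lambda\in\p U$ the form $\beta$ is degenerate, so $G$ is not a unit of $A_\lambda$. That is, $G_\lambda$ vanishes at one of its critical points, which is then a critical point of $F$. It remains to see that this point is real. A conjugate pair of non-real critical points of a real $G_\lambda$ would give a direct factor of the real algebra which is a complex algebra, and on that factor $\beta(i\alpha,i\alpha)=-\beta(\alpha,\alpha)$. So all critical points of $G_\lambda$ are real for $\lambda\in U$. Counted with multiplicity, the $\mu$ critical points vary continuously with $\lambda$, and they are therefore real on $\overline U$ as well.

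(c) On $\overline U$ the form $\beta$ is positive semi-definite, so $t\ge0$. If $t=0$, the Cauchy--Schwarz inequality makes all the functions (\ref{row}) vanish, and so $\lambda=0$.
\end{proof}

\section{Topology}\label{topology}

Let $F(x,s)=(f_s(x),s)$ be a stabilisation of a germ $f$ of finite codimension in the nice dimensions, with $n\ge p-1$. Let $H(y,s)=H_s(y)$ be a reduced equation of $D(F)$. Take a sufficiently small closed ball $B\subset\CC^p$ about $0$, and then a sufficiently small $s\ne0$.

\medskip
\noindent\textbf{Siersma's theorem} (\cite[Theorem 2.3]{Si}, as applied in \cite{Mo91} and \cite{DM}). \emph{The space $D(f_s)\cap B$ is homotopy equivalent to a wedge of $(p-1)$-spheres. Their number $\mu_\Delta(f)$ is the sum of the Milnor numbers of $H_s$ at its critical points in $B\setminus D(f_s)$.}

\begin{prop}\label{count}
Let $(F,t,U)$ be a positive model such that $t\circ F$ is a submersion, and suppose that the section $f:(\CC^n,S)\to(\CC^p,0)$ has $n\ge p-1$ and is in the nice dimensions. Then $f$ is real and weighted homogeneous, $\mu_\Delta(f)=1$, and for small $s>0$ the restriction $f_s$ of $F$ over $t=s$ is a good real perturbation.
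\end{prop}

\begin{proof}
The real weighted homogeneous polynomials $t$ and $t\circ F$ have non-zero linear parts, so each can replace a coordinate of the same weight. This gives real weighted homogeneous coordinates in which $F(x,t)=(f_t(x),t)$, and proves the first assertion. Let $\chi$ be the Euler field of the target, scaled so that $\chi t=t$. It is liftable, so its flow trivialises the unfolding $F$ where $t\ne0$. Since $F$ is stable, so is $f_s$ for $s\ne0$. We take $H$ real and weighted homogeneous, with $\chi H=\delta H$ and $\delta>0$.

\smallskip
\noindent\textbf{Step 1: $\mu_\Delta(f)\le1$.} By (a) there are liftable fields $\xi_j$ with $\xi_jt=y_j$, for $1\le j\le p$. Their flows preserve $D(F)$, so $\xi_jH=c_jH$ for some $c_j\in\OO$. Modulo the ideal $J=(\p H/\p y_1,\dots,\p H/\p y_p)$ we have
\[
c_jH\equiv y_j\,\p_tH,\qquad\delta H\equiv t\,\p_tH,
\]
and therefore
\[
(\delta y_j-c_jt)H\in J .
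\]
The functions $y_j'=\delta y_j-c_jt$, together with $t$, are coordinates near $0$. Where $H\ne0$, the ideal $J$ contains every $y_j'$. So $H_s$ has at most one critical point in $B\setminus D(f_s)$, namely $y'=0$, and its Milnor number is at most 1. Now apply Siersma's theorem.

\smallskip
Let $s>0$, and let $Y\subset B\cap\RR^p$ be the discriminant of the real map $f_s$. By Alexander duality, the rank of $\widetilde H_{p-1}(Y)$ is the number $N$ of bounded components of $\RR^p\setminus Y$.

\smallskip
\noindent\textbf{Step 2: $N\le\mu_\Delta(f)$.} Each bounded component lies in $B$, and the non-zero real polynomial $H_s$ vanishes on its boundary. So $|H_s|$ attains a positive maximum inside it. This is a critical point of $H_s$ in $B\setminus D(f_s)$, and Siersma's theorem applies again.

\smallskip
\noindent\textbf{Step 3: $N\ge1$.} By (c) and the invariance of $U$, the open set $U_s=U\cap\{t=s\}$ of $\RR^p$ is not empty. Again by (c), $t$ has a positive minimum on the intersection of $\overline U$ with the unit sphere. By homogeneity, $U_s$ is therefore bounded and shrinks to the origin as $s\to0$. For small $s$ its boundary lies in $Y$, by (b). Since $Y$ has no interior, $U_s\setminus Y$ is a non-empty union of bounded components of $\RR^p\setminus Y$.

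\smallskip
The three steps give $N=\mu_\Delta(f)=1$.
\end{proof}

\begin{remark}
Step 1 is a direct version, in codimension 1, of the estimates by logarithmic vector fields and Jacobian modules in \cite{DM}, \cite{FNP} and \cite{GN}. Comparing the real and complex pictures through the critical points of a defining equation is an idea found in \cite{AC}, \cite{GZ} and \cite{Mo96}. Slices of the cone of definite forms appear in a similar role in Goryunov's work on matrix singularities \cite{Go19}.
\end{remark}

\section{Proof of the main theorem}

\begin{theorem}\label{main}
Let $f:(\CC^n,S)\to(\CC^p,0)$, with $n\ge p-1$ and $(n,p)$ nice dimensions, have corank at most 1 and $\Ae$-codimension 1. Then $f$ is quasihomogeneous, $\mu_\Delta(f)=1$, and $f$ has a real form with a good real perturbation.
\end{theorem}

\begin{proof}
A miniversal unfolding $F$ of $f$ is stable and has a single parameter $t'$. The germ $f$ is the section of $F$ by $t'$, so $t'$ is of Morse type by Lemma \ref{damon}. By Mather's classification we may change coordinates so that $F$ is a product of the minimal stable germs of Sections \ref{images} and \ref{functions}. By Propositions \ref{modelI} and \ref{modelII} and Lemma \ref{product}, it is then part of a positive model $(F,t,U)$. Condition (a) makes $t$ of Morse type too. By Lemma \ref{unique}, $t$ defines a section of $F$ which is $\mathcal A$-equivalent to $f$. Proposition \ref{count} shows that this section has all three properties.
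\end{proof}

Although we have not needed it, the construction of multi-germs from mono-germs in \cite{CMW} also follows from Lemma \ref{unique}, with no assumption on corank or quasihomogeneity.

\begin{prop}\label{sum}
Every multi-germ of $\Ae$-codimension 1 with $n\ge p-1$ is equivalent to the section of a product of minimal stable germs $F_i$ by $t_1+\dots+t_r+\sum w_j^2$, where $t_i$ is a linear form of Morse type for $F_i$.
\end{prop}

\begin{proof}
As above, the germ is the section of such a product by some $t'$ of Morse type. Since $\p t'/\p w_j\in\mm$, the linear part of $t'$ is $\sum t_i$ with $t_i\in V_i^*$. Let $L_i\subset V_i^*$ consist of the linear parts of the elements of $\Theta_it_i$.

The $V_i$-component of a liftable field vanishes wherever the $V_i$-coordinates do, so modulo $\mm^2$ it agrees with an element of $\Theta_i$. Hence $\mm/\mm^2$, which is the image of $I(t')$, is spanned by $L=\sum L_i+\CC\sum t_i$ and the $k$ elements $\p t'/\p w_j$. Counting dimensions gives $L=\bigoplus V_i^*$. It follows that $\sum t_i+\sum w_j^2$ is of Morse type and, on projecting $L$ to $V_i^*$, that each $t_i$ is. Apply Lemma \ref{unique}.
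\end{proof}

If $t_i\circ F_i$ is a submersion, $F_i$ unfolds a mono-germ of codimension 1. If it is not, then $F_i^*\mm_i=F_i^*I(t_i)$ consists of functions singular at the base point, since lifted fields vanish there. In that case $F_i$ is a stable germ of rank 0, that is, a Morse function or the map $\CC^0\to\CC$. In the language of \cite{CMW}, adding a square $w^2$ to the function is augmentation, adding a summand of rank 0 is monic concatenation, and adding two functions which both define sections is binary concatenation.

\end{document}
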